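\documentclass[reqno]{amsart}
\usepackage{amssymb}
\DeclareMathOperator{\GKdim}{GKdim}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bA}{\mathbf A}
\newcommand{\bB}{\mathbf B}
\newcommand{\sout}{\mathrm{out}}
\newcommand{\sinn}{\mathrm{in}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}{Remark}
\renewcommand{\theenumi}{\roman{enumi}}

\begin{document}
\title{Self-similar and fractal nil algebras of slow growth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{16N40, 16P90, 16S50, 17B65, 17C50, 68Q45}
\keywords{nil algebras, self-similar algebras, growth, Gelfand--Kirillov dimension, transducers}

\begin{abstract}
Petrogradsky and Shestakov constructed a fractal nil graded Lie superalgebra whose associative hull has Gelfand--Kirillov dimension about $3.30$. They pointed out that no associative algebra was known to be both self-similar and nil.

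We construct such algebras over every field. For each $\epsilon>0$ we obtain a two-generated, infinite-dimensional, contracting self-similar nil algebra $\bA$ with $\GKdim\bA<2+\epsilon$ that contains all matrix algebras over itself. We also obtain a two-generated self-similar nil algebra $\bB$ with $\GKdim\bB=2$, the least possible value. Both remain nil after passing to matrices, polynomials, or a larger field. The algebra $\bA$ yields fractal nil Lie and Jordan algebras of slow growth, including in characteristic zero.
\end{abstract}
\maketitle

Section~1 reviews earlier work, Section~2 fixes the terminology, and Section~3 states the results. Section~4 contains the tools common to both constructions. The algebra $\bA$ is treated in Sections~5--7 and the algebra $\bB$, independently, in Sections~8--9. Section~10 deals with Lie algebras, Jordan algebras and groups.

\section{Introduction: nil algebras and self-similarity}

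\subsection{Nil algebras of slow growth}
The first finitely generated infinite-dimensional nil algebras are due to Golod~\cite{Golod} and grow exponentially. Over countable fields, Lenagan and Smoktunowicz~\cite{LS} reached polynomial growth, and together with Young~\cite{LSY} they reached Gelfand--Kirillov dimension at most~$3$. Over arbitrary fields, Bell and Young~\cite{BY} came arbitrarily close to polynomial growth.

In 2026 Zheng~\cite{Zheng} found a two-generated graded nil algebra of Gelfand--Kirillov dimension $2$ over every field, and Gubarev~\cite{Gubarev} gave a more explicit one. (We cite Zheng's work from the account in~\cite{Gubarev}.) Gubarev's algebra is defined by an infinite sequence of substitutions of rapidly increasing size, and not by one finite recursion.

\subsection{Self-similar algebras}
The periodic groups of Grigorchuk~\cite{Grigorchuk} and of Gupta and Sidki~\cite{GS} are each defined by a finite recursion. Associative algebras defined by matrix recursions were studied by Bartholdi~\cite{Bartholdi}, Sidki~\cite{Sidki}, and Petrogradsky and Shestakov~\cite{PS13}. Some self-similar examples are graded nil, or are sums of two locally nilpotent subalgebras~\cite{PSZ}. The missing counterpart of the groups is a self-similar algebra in which \emph{every} element is nilpotent. This problem is raised in~\cite[Subsection~1.3]{PS}, and to our knowledge it has remained open.

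\subsection{Fractal nil graded superalgebras}
The main object of~\cite{PS} is a just infinite Lie superalgebra whose $\Z_2$-homogeneous elements are ad-nilpotent. It gives rise to associative, Poisson and Jordan superalgebras. All of them are \emph{fractal}, meaning that they contain an infinite descending chain of copies of themselves. The associative hull has Gelfand--Kirillov dimension about $3.30$ and is a sum of two locally nilpotent subalgebras. It is not shown to be nil, and it is conjectured in~\cite{PS} not to be self-similar.

\subsection{Sources of the method}
As in~\cite{Gubarev}, we define an algebra by its dual space and prove nillity by placing alternating polynomials in that space. Lemma~\ref{Lnil} is essentially \cite[Lemma~4.3, Proposition~4.4]{Gubarev}; the use of a matrix representation is credited there to~\cite{Zheng}. The Turing machine of Section~5 is, up to notation, the machine SMART of Cassaigne, Ollinger and Torres-Avil\'es~\cite{COT}, whose recursive calls go back to Hooper~\cite{Hooper}. Enforcing a computation by local rules on exponentially expanding rows is familiar from tilings of the hyperbolic plane~\cite{Kari}. What is new here is that a single finite recursion can be forced to produce alternating polynomials in arbitrarily many variables.

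\section{Basic definitions: recursions, growth, transducers}

\subsection{Self-similar algebras}
The ground field $K$ is arbitrary. Unless stated otherwise, algebras are associative and need not have a unit. Put $A^1=K\oplus A$, and let $\kappa:A^1\to K$ be the constant term. Maps are applied to matrices entrywise.

A finitely generated algebra $A$ is \emph{self-similar} if there is a unital homomorphism
$$\psi:A^1\to M_n(A^1)$$
such that the representations $\kappa\psi^i:A^1\to M_{n^i}(K)$, $i\ge0$, have zero common kernel (cf.~\cite{Bartholdi,Sidki}). This condition corresponds to the faithful action of a self-similar group on its tree. It excludes the diagonal embedding, and it makes $\psi$ injective on $A$.

The recursion $\psi$ is \emph{finite-state} if $\psi(V)\subset M_n(K+V)$ for some finite-dimensional generating subspace $V$. It is \emph{contracting} if, for some $\ell>1$ and $C$, the entries of $\psi(a)$ have degree at most $\deg(a)/\ell+C$ for all $a$.

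We call $A$ \emph{stably nil} if $M_k(A\otimes R)$ is nil for all $k$ and all commutative unital $K$-algebras $R$. Let $T_k(A)\subset M_k(A^1)$ be the sum of $M_k(A)$ and the strictly upper triangular scalar matrices. If $A$ is stably nil, then so is $T_k(A)$.

\subsection{Growth}
Our graded algebras $A=\bigoplus_{N\ge1}A_N$ are generated by $A_1$. Put $\gamma_A(N)=\dim(A_1+\dots+A_N)$ and $\GKdim A=\limsup \ln\gamma_A(N)/\ln N$.

No algebra has Gelfand--Kirillov dimension strictly between $1$ and $2$ (Bergman, see~\cite{KL}). A finitely generated algebra of dimension at most $1$ satisfies a polynomial identity~\cite{SSW}, and so it is finite-dimensional if it is nil. Hence
\begin{equation}\label{lower}
\GKdim A\ge2\quad\text{for every finitely generated infinite-dimensional nil algebra }A.
\end{equation}

\subsection{Transducers}
Let $\Gamma$ be a finite alphabet, $F=K\langle\Gamma\rangle$, and $F_+$ the ideal of polynomials without constant term. Let $\langle\ ,\ \rangle$ be the bilinear form on $F$ in which the words are orthonormal. The \emph{words of} a polynomial are those with nonzero coefficient.

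A \emph{transducer} is a finite directed graph on vertices $1,\dots,n$. Each edge has an input in $\Gamma\cup\{1\}$, an output in $\Gamma$, and a weight in $K$. No cycle may consist of edges with input $1$. Inputs, outputs and weights are multiplied along paths. For a word $w$ and a letter $b$ put
$$
\theta_{ij}(w)=\sum_{\substack{\text{paths }i\to j\\ \text{with input }w}}\text{weight}\cdot\text{output},\qquad
\psi(b)_{ij}=\sum_{\substack{\text{edges }i\to j\\ \text{with output }b}}\text{weight}\cdot\text{input}.
$$
This defines linear maps $\theta_{ij}:F\to F$ and a homomorphism $\psi:F\to M_n(F)$ with
\begin{equation}\label{dual}
\langle\psi(f)_{ij},w\rangle=\langle f,\theta_{ij}(w)\rangle .
\end{equation}
We call $i,j$ the \emph{boundary vertices} of $\theta_{ij}$. A nonzero polynomial $\theta_s\cdots\theta_1(1)$, where $s\ge0$ and each factor is one of the $\theta_{ij}$, is \emph{admissible}. Let $W$ be the span of the admissible polynomials. The \emph{algebra of the transducer} is $F_+/W^\perp$. In both our examples the admissible polynomials are homogeneous, and we assume this from now on.

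\section{Main results: algebras $\bA$, $\bB$ and their properties}

\begin{Theorem}\label{TA}
For every field $K$ and every $\epsilon>0$ there is an infinite-dimensional graded $K$-algebra $\bA$, generated by two elements of degree one, such that
\begin{enumerate}
\item $\bA$ is stably nil;
\item $\bA$ is self-similar, with a finite-state contracting recursion;
\item $\bA$ contains a copy of $M_k(\bA)$ for every $k$, so $\bA$ is fractal;
\item $2\le\GKdim\bA<2+\epsilon$.
\end{enumerate}
\end{Theorem}

The bound~\eqref{lower} itself is attained by a self-similar algebra.

\begin{Theorem}\label{TB}
For every field $K$ there is an infinite-dimensional graded $K$-algebra $\bB$, generated by two elements of degree one, such that
\begin{enumerate}
\item $\bB$ is stably nil;
\item $\bB$ is self-similar, with a finite-state recursion;
\item $\gamma_\bB(N)\le N^2\exp\big(O((\ln N)^{2/3})\big)$, so $\GKdim\bB=2$.
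\end{enumerate}
\end{Theorem}

\begin{Corollary}\label{CLie}
For every field $K$ and every $\epsilon>0$ there exist the following four-generated fractal objects:
\begin{enumerate}
\item a Lie algebra of Gelfand--Kirillov dimension less than $2+\epsilon$ in which all elements are ad-nilpotent;
\item if $\operatorname{char}K\ne2$, a special nil Jordan algebra of Gelfand--Kirillov dimension less than $2+\epsilon$;
\item if $K=\mathbb F_p$, an infinite $p$-group contained in $1+T_3(\bA)$.
\end{enumerate}
\end{Corollary}

\begin{Remark}
Compared with the associative hull in~\cite{PS}, the algebra $\bA$ is nil and self-similar, has fewer generators, and grows more slowly. Theorem~\ref{TB} adds self-similarity to the theorem of Zheng. Corollary~\ref{CLie} needs neither a superalgebra structure nor a homogeneity assumption on the elements.
\end{Remark}

\begin{Remark}
We have not obtained one algebra that is contracting, fractal and of dimension exactly~$2$. We do not claim that our algebras are just infinite. The Lie superalgebra of~\cite{PS} is just infinite, and its dimension, about $1.65$, is below our bound in Corollary~\ref{CLie}. We do not decide whether its own associative hull is nil.
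\end{Remark}

\section{Algebra of a transducer}

Throughout this section $A$ is the algebra of a transducer.

\begin{Lemma}\label{Lself}
The algebra $A$ is graded, $\dim A_N=\dim W_N$ for $N\ge1$, and $\psi$ makes $A$ a finite-state self-similar algebra.
\end{Lemma}
\begin{proof}
By~\eqref{dual}, the entries of $\kappa\psi^s(f)$ are the numbers $\langle f,\theta_s\cdots\theta_1(1)\rangle$. So $W^\perp$ is the common kernel of the homomorphisms $\kappa\psi^s$, $s\ge0$. It is an ideal contained in $F_+$, and it is homogeneous because $W$ is. Since $\theta_{ij}(W)\subset W$, we have $\psi(W^\perp)\subset M_n(W^\perp)$. Thus $\psi$ descends to $A^1$ and has the required properties.
\end{proof}

A polynomial is \emph{$r$-alternating} if it is a linear combination of expressions
$$\sum_{\pi\in S_r}\sgn(\pi)\,c_0y_{\pi(1)}c_1\cdots y_{\pi(r)}c_r,\qquad c_i,y_i\in F.$$
If $r>d^2$ and $R$ is commutative, then every homomorphism $F\to M_d(R)$ annihilates such a polynomial. Indeed, the expression is $R$-multilinear and alternating in the $y_i$, and $M_d(R)$ has $d^2$ generators over $R$.

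\begin{Lemma}\label{Lnil}
Suppose that, for each $d$, every admissible polynomial of sufficiently large degree is $r$-alternating for some $r>d^2$. Then $A$ is stably nil.
\end{Lemma}
\begin{proof}
Let $f=\sum f_w\otimes w$, where $f_w\in M_k(R)$ and $1\le|w|\le m$. Define a homomorphism $\rho:F\to M_d(R[t])$ by $k\times k$ blocks, indexed by the words $u,v$ of length less than $m$:
$$\rho(b)_{u,v}=\delta_{ub,v}+\delta_{1,v}\,t f_{ub},\qquad b\in\Gamma.$$
The paths from $1$ to $1$ correspond to factorizations of a word into pieces of length at most $m$. Therefore $\rho(P)_{1,1}=\sum_{q\ge0}t^q\langle f^q,P\rangle$ for all $P\in F$.

By hypothesis there is $N_0$ such that $\rho(W_N)=0$ for $N\ge N_0$. Hence $f^{N_0}$ is orthogonal to these $W_N$. It has no terms of degree below $N_0$, so it is orthogonal to $W$ and vanishes in $M_k(A\otimes R)$.
\end{proof}

\begin{Lemma}\label{Ltwo}
Let $A$ be stably nil, and put $k=|\Gamma|^2+1$. Then $T_k(A)$ has a graded subalgebra $A'$, generated by two elements of degree one, that contains a copy of $A$ and is finite-state self-similar. If $A$ is contracting, then so is $A'$. Also, $\gamma_{A'}(N)\le k^2(\gamma_A(N)+1)$.
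\end{Lemma}
\begin{proof}
Let $\Gamma=\{a_1,\dots,a_r\}$. Take $r$ directed cycles that share only a vertex $0$, and let the $i$th cycle spell the word $x^iy^{r+1-i}$. This graph has $k$ vertices. Give the last edge of the $i$th cycle the weight $a_i$, and all other edges the weight $1$. With the vertices ordered by their distance $d(u)$ from $0$, the weighted adjacency matrices $x,y$ lie in $T_k(A)$. Let $A'$ be the algebra they generate.

For $a\in A^1$ of degree $N$, give $aE_{uv}$ the degree $(r+1)N+d(v)-d(u)$. Then $x$ and $y$ have degree one. The bound on the growth is clear.

The factor $xy$ occurs once on each cycle and never across the vertex $0$. Comparing the runs of $x$ and $y$ around it, we see that the only path spelling $x^iy^{r+1-i}$ is the $i$th cycle. Hence $x^iy^{r+1-i}=a_iE_{00}$. So $\iota(a)=aE_{00}$ extends to a unital embedding $\iota:A^1\to(A')^1$.

Define $\psi':(A')^1\to M_{kn}((A')^1)$ by applying $\iota\psi$ to every entry. It is finite-state with respect to the span of $x,y,\iota(a_1),\dots,\iota(a_r)$. The formula for the degrees shows that it is contracting if $\psi$ is.

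Finally, a nonzero $z\in A'$ has a nonzero entry $b\in A^1$, and $\kappa\psi^i(b)\ne0$ for some $i\ge1$. (If $\kappa(b)\neq0$, then $b$ is invertible and $i=1$ works.) Since $\iota\psi(a)$ is a block of $\psi'(\iota a)$ for every $a\in A^1$, the matrix $\kappa\psi^i(b)$ is a submatrix of $\kappa(\psi')^i(z)$.
\end{proof}

\section{An aperiodic Turing machine}

The machine has the tape symbols $0$ (the \emph{blank}) and $1,2$ (the \emph{walls}). Its four states are $(\sout,\delta)$ and $(\sinn,\delta)$, where $\delta\in\{+,-\}$ is a direction. After each step the head moves in the direction of the new state. There are twelve \emph{instructions}:
$$
\begin{array}{cc|cc|l}
\text{state}&\text{reads}&\text{writes}&\text{new state}&\text{name}\\ \hline
(\sout,\delta)&0&1&(\sout,-\delta)&\text{outward call}\\
(\sout,\delta)&1\text{ or }2&\text{the same}&(\sinn,-\delta)&\text{turn}\\
(\sinn,\delta)&0&2&(\sout,\delta)&\text{inward call}\\
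(\sinn,\delta)&1&0&(\sout,\delta)&\text{return}\\
(\sinn,\delta)&2&0&(\sinn,-\delta)&\text{return}
\end{array}
$$
A \emph{run} is a sequence of instructions performed from some state on some tape. The \emph{size} of a call is the number, possibly infinite, of consecutive blanks next to the head in the direction in which it is about to move.

\begin{Lemma}\label{Lframe}
A call of finite size $c$ is followed by $c$ outward calls of sizes $0,\dots,c-1$, a turn, $c$ inward calls of sizes $c-1,\dots,0$, and a return. Each of these $2c$ calls is carried through to its own return before the next item of the list. In the end the tape and the state are as before the call, and the head has advanced one cell in the direction of that state.

A call of infinite size is followed by calls of all finite sizes.
\end{Lemma}
\begin{proof}
Use induction on $c$. The call writes a wall and enters a state $(\sout,\delta)$. On the $i$th blank the machine makes an outward call of size $i-1$, which by induction merely advances the head. At the far wall it turns. On the way back, in the state $(\sinn,-\delta)$, it makes an inward call of size $i-1$ on the $i$th blank. It then reads the wall written at the start, and the table shows that the return restores the original state. The infinite case follows in the same way.
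\end{proof}

The part of a run from a call to its return is a \emph{frame} of size $c$. The instructions listed in the lemma are the frame's \emph{own} instructions.

\begin{Lemma}\label{Lrun}
For every $c$, each sufficiently long run contains a whole frame of size $c$.
\end{Lemma}
\begin{proof}
By K\"onig's lemma it suffices to treat infinite runs, because a sequence whose finite prefixes are runs is a run. By Lemma~\ref{Lframe} it suffices to find a call of size at least $c$. Suppose there is none, and regard each frame as a single move.

The head then crosses blanks without changing its state, and no wall is ever created. To cross a blank, there must be fewer than $c$ consecutive blanks behind the head in a state ``out'', and fewer than $c$ ahead of it in a state ``in''. So the head never crosses $c+1$ blanks in succession, and it meets walls infinitely often. After a turn, the next wall it meets is erased. Hence infinitely many walls are erased.

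The erased cells lie in one maximal interval of blanks, which the head leaves only to visit a wall at one of its ends. Wait until this interval has more than $c$ cells, and consider the next erasure. If it erases a wall $2$, the head goes back in a state ``in'' with at least $c$ blanks ahead. If it erases a wall $1$, the head either enters a blank in a state ``out'' with at least $c$ blanks behind, or turns at once and has at least $c$ blanks ahead in a state ``in''. Each case is a contradiction.
\end{proof}

We view the tape as two stacks, $+$ and $-$. An instruction that starts in direction $\delta$ and ends in direction $\delta'$ pops the symbol it reads from the stack $\delta$, and then pushes the symbol it writes on the stack $-\delta'$. A sequence of instructions is a run if and only if two conditions hold: consecutive states match, and every pop of a symbol pushed within the sequence reads that same symbol. We add a third stack $*$, on which calls push and returns pop.

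\section{Transducer for $\bA$ and its admissible polynomials}

Each application of the transducer will perform one instruction and expand every letter into $\ell$ letters. The three stacks are recorded by nested brackets.

\subsection{Letters and states}
A letter of $\Gamma$ consists of a \emph{label}, which is an instruction, and a \emph{symbol}. The symbols are the \emph{neutral} symbols $g,h,p$, the \emph{token} $t$, and opening and closing brackets of three \emph{kinds} $+,-,*$. An opening bracket of kind $\pm$ also carries a tape symbol.

The brackets of kind $j$ cut a word into \emph{$j$-segments}. A segment is \emph{active} if it has an opening $j$-bracket on its left and a closing $j$-bracket on its right. These two brackets are then also called active.

A \emph{state} $q\in Q$ consists of an instruction $e$, a \emph{flag} $0$ or $1$, and two \emph{values} for each kind $j$. The values say whether the nearest $j$-brackets to the left and to the right are opening or closing. A letter that is not a $j$-bracket preserves these two values. A $j$-bracket can be read only if it agrees with the right value; it then becomes the left value, and the new right value is arbitrary. Thus the states at the ends of a word supply the missing neighbours of the extreme segments. Together with the brackets, they determine all intermediate values.

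The flag is $0$ unless $e$ is an inward call and the current $*$-segment is active. In that case it is $0$ after the opening bracket and must be $1$ before the closing bracket. A token read there with flag $0$ is either \emph{passed}, with weight $-1$, or \emph{chosen}, which sets the flag to $1$. Nothing else changes the flag inside the segment, and all other weights are $1$.

\subsection{Transitions}
Put $k=|\Gamma|^2+1$, $m=k|Q|-1$ and $\sigma_i=hg^ip$. Fix a bijection $\nu:\Gamma\to\{1,\dots,|\Gamma|\}$ and a large integer $\ell$.

A transition keeps $e$. It reads a letter $a$ whose label ends in the machine state in which $e$ starts. It writes a \emph{block} of $\ell$ letters with label $e$ and symbols
\begin{equation}\label{block}
x\;y\;u\;g\cdots g\;\sigma_{m+\nu(a)}\;\sigma_1\sigma_2\cdots\sigma_m .
\end{equation}
The first three parts are defined as follows.
\begin{itemize}
\item $x=g$ if $a$ is neutral, or a chosen token, or an active bracket whose kind is a stack popped by $e$. Otherwise $x$ is the symbol of $a$. An opening bracket of kind $\pm$ that is removed in this way must carry the tape symbol read by $e$; if it does not, there is no transition.
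\item $y=t$ if $e$ is an outward call and $a$ is an active opening $*$-bracket. Otherwise $y=g$.
\item If $e$ pushes the tape symbol $z$ on the stack $j$, then $u=[_j^z\,]_j$. If $e$ is a call, this is enclosed in $*$-brackets: $u=[_*\,[_j^z\,]_j\,]_*$.
\end{itemize}
Note that a block determines the letter $a$.

The vertices of the graph are the pairs $(v,q)$, where $v$ is a proper suffix of a block labelled by the instruction of $q$. We identify $(1,q)$ with $q$. A transition from $q$ to $q'$ that reads $a$ and writes $bv$, $b\in\Gamma$, gives an edge $q\to(v,q')$ with input $a$, output $b$ and the same weight. The remaining edges $(bv,q)\to(v,q)$ have input $1$, output $b$ and weight $1$.

So $\theta_{ij}$ replaces every letter by a block, may shorten the last block to a nonempty prefix, and may put a proper suffix of a block in front. Applied to the empty word, it gives zero or a factor of such a suffix. The lengths of these pieces depend only on $i,j$. Hence admissible polynomials are homogeneous. In Sections~6 and~7, $A$ is the algebra of this transducer.

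\subsection{Structure of admissible polynomials}
Let $P=\theta_s\cdots\theta_1(1)$ be admissible. Put $P_i=\theta_i\cdots\theta_1(1)$, and let $e_i$ be the instruction of $\theta_i$. Two brackets of one kind that were written together in some $u$, and are both present, form a \emph{pair}. Other brackets are \emph{stray}. Two $*$-segments belong to the same \emph{region} if the $*$-brackets between them form a balanced word.

\begin{Lemma}\label{Lstructure}
The following statements hold for every $i$.
\begin{enumerate}
\item All words of $P_i$ have the same label and the same brackets in the same positions.
\item For each kind, the pairs are properly nested and enclose no stray brackets, and the stray closing brackets precede the stray opening ones. Hence the active segments bounded by two brackets are exactly the interiors of the innermost pairs.
\item Let $i_0$ be the first step that creates a pair. For $i\ge i_0$, the sequence $e_{i_0},\dots,e_i$ is a run. The $j$-pairs of $P_i$ are those created by the pushes on the stack $j$ that have not been popped. The innermost ones are those created by the last such push.
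\item All words of $P_i$ have the same number of tokens in each region. Consider the region directly inside a $*$-pair, and the frame whose call created that pair. There the number of tokens is the number of the frame's own outward calls made so far, minus the number of its own inward calls made so far.
\end{enumerate}
\end{Lemma}
\begin{proof}
We use induction on $i$.

(i) The brackets of the input and the boundary vertices determine which brackets are active. Therefore they determine the brackets of the output.

(ii) The two brackets of a pair are active simultaneously, so they are removed together. New stray closing brackets can come only from the piece added at the left end. New stray opening brackets can come only from the piece cut short at the right end.

(iii) The opening bracket of a pair is not the last letter, so its block is written in full. Hence a push on the stack $j$ puts a new $j$-pair inside every surviving old one, and the new pairs enclose no $j$-brackets. A pop removes exactly the innermost pairs. This proves the assertions on pairs.

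Step $i_0$ creates a pair of kind $\pm$, since a $*$-pair is written around such a pair. From then on the degree is at least $2$, so every later step writes a full block and creates such a pair too. Thus each pop of a tape symbol pushed at step $i_0$ or later meets a pair carrying that symbol, and must read it. The labels force consecutive states to match.

(iv) A step may merge old regions and create new ones, but it does not split a region. The new tokens appear in positions determined by the brackets and the boundary vertices. The number of tokens removed from an active segment is determined by the flags at its ends, and these are prescribed. This proves the first assertion.

By (iii), a $*$-pair is innermost exactly when its frame is about to perform one of its own instructions. An outward call then adds one token and an inward call removes one. By Lemma~\ref{Lframe}, an inner frame has no tokens left when it returns.
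\end{proof}

\section{Nillity, fractality and growth of $\bA$}

\begin{Lemma}\label{LAnil}
The algebra $A$ is stably nil.
\end{Lemma}
\begin{proof}
Fix $c$; we show that an admissible $P$ of large degree is $c$-alternating. Lemma~\ref{Lnil} then applies.

A step applied to a polynomial of degree at least $2$ creates a pair, and $\deg P_{i+1}\le\ell(\deg P_i+1)$. So if $\deg P$ is large, then $i_0$ exists and $s-i_0$ is large. By Lemma~\ref{Lrun}, the run $e_{i_0+1},\dots,e_s$ contains a frame of size $c$. Fix a $*$-pair created by the call that opens this frame, and let $e_i$ be the frame's own turn.

By Lemma~\ref{Lstructure}, each word of $P_i$ has the form $w=w_0tw_1\cdots tw_c$, where the displayed tokens are all the tokens inside the pair. It is enough to show that $\theta_s\cdots\theta_{i+1}(w)$ is $c$-alternating.

Each of the frame's own $c$ inward calls chooses one of the remaining displayed tokens. The sign is $-1$ raised to the number of remaining tokens on its left. Thus the tokens are chosen in all possible orders, and the total weight of an order is its sign.

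The descendants of one displayed token form a factor of the word, and this factor is never cut short. Its brackets form pairs within it, so what happens to these pairs and their contents does not depend on the surroundings. Its other letters are neutral, except for the token itself until it is chosen. Hence after step $s$ this factor is a polynomial $y_\alpha$ that depends only on the number $\alpha$ of the inward call at which the token was chosen.

The descendants of $w_0,\dots,w_c$ evolve independently of the order of the choices, because the flag of our pair passes through them without effect. Expanding these descendants into words gives the required form.
\end{proof}

For a block $B$, let $a_B$ be the letter it determines. Let $T_B\in M_Q(K)$ be the matrix of weights of the transitions that write $B$. Define $R_B$ in the same way, but omit the transitions that pass a token. Put
$$N_a=\sum_{B:\,a_B=a}R_B\otimes T_B,\qquad N_{a_1\cdots a_r}=N_{a_1}\cdots N_{a_r}.$$

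\begin{Lemma}\label{LN}
Let $P$ be admissible of positive degree. Then $N_w$ is the same nonzero matrix for all words $w$ of $P$. Moreover, there is an admissible polynomial of degree $\ell\deg P$.
\end{Lemma}
\begin{proof}
The matrices $N_a$ are supported on pairs of states that have the same instruction, one that may follow the label of $a$. On such pairs a neutral letter acts as the identity. A token affects only the flags, in a way that depends only on the $*$-values. It therefore commutes with brackets of kind $\pm$, and it acts trivially in a $*$-segment that cannot be active.

So $N_w$ depends only on the label, the sequence of brackets, and the numbers of tokens in those $*$-segments that can be active. Such a segment has no closing $*$-bracket as left neighbour and no opening one as right neighbour, so it is a whole region. By Lemma~\ref{Lstructure}, these data are the same for all words of $P$.

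Let $e$ be an instruction that starts in the state in which $e_s$ ends. If there are pairs of the kind $\pm$ that $e$ pops, choose $e$ to read the symbol carried by the innermost ones. If $i_0$ exists, then $e_{i_0},\dots,e_s,e$ is a run. Consequently, if $e$ is an inward call, every innermost $*$-pair contains a token, by Lemmas~\ref{Lframe} and~\ref{Lstructure}(iv).

Take boundary states $q,q'$ with instruction $e$ that agree with the brackets of $P$, and that declare all missing left neighbours closing and all missing right neighbours opening. Then only the interiors of innermost pairs are active, and every word $w$ of $P$ is accepted. If no token may be passed, there is exactly one output, namely the one that always chooses the first token. It has coefficient $1$ in $\theta_{qq'}(w)$. Hence the entry of $N_w$ in row $(q,q)$ and column $(q',q')$ equals $1$.

Finally, an output determines its input, so $\theta_{qq'}(P)\ne0$.
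\end{proof}

\begin{Lemma}\label{Lembed}
The algebra $A$ is infinite-dimensional and contains a copy of $T_k(A)$.
\end{Lemma}
\begin{proof}
There are admissible polynomials of degree one, so Lemma~\ref{LN} gives the first assertion.

Let $C\subset M_Q(A)$ be the algebra generated by the matrices $T_Ba_B$. The rule $\tau(a)=N_a\,a=\sum_{B:\,a_B=a} R_B\otimes T_Ba$ defines a homomorphism $\tau:F_+\to M_Q(C)$. For $f=\sum f_ww$, we have $\tau(f)=0$ if and only if
$$\sum_w f_w\langle w,P\rangle N_w=0\quad\text{for all admissible }P.$$
By Lemma~\ref{LN}, this sum is $\langle f,P\rangle$ times a nonzero matrix. Thus $\ker\tau=W^\perp$, and $A$ embeds in $M_Q(C)$. Therefore $T_k(A)$ embeds in $T_{k|Q|}(C)=T_{m+1}(C)$.

It remains to find $T_{m+1}(C)$ in $\psi(A)\cong A$. Identify the vertex $(\sigma_{i+1}\cdots\sigma_m,q)$ with $(i,q)$, $0\le i\le m$. The symbols $h,p$ occur in~\eqref{block} only in the displayed words $\sigma_i$. Hence, if $s_i\in F$ is the sum of the copies of $\sigma_i$ with the twelve labels, then
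$$\psi(s_i)=E_{i-1,i}\otimes1,\qquad 1\le i\le m.$$
Write a block as $B=B^\circ\sigma_1\cdots\sigma_m$. A path with output $B^\circ$ ends just after the word $\sigma_{m+\nu(a_B)}$ of some block. All blocks have length $\ell$, so the path starts at a state. Hence
$$\psi(B^\circ)=E_{m,0}\otimes T_Ba_B.$$
These matrices generate $T_{m+1}(C)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TA}]
A path of length $N$ has at most $\lceil N/\ell\rceil$ edges with nonempty input. So $\psi$ is contracting and $\gamma_A(\ell N)\le n^2(\gamma_A(N)+1)$, whence $\GKdim A\le2\log_\ell n$. The numbers of states and of blocks do not depend on $\ell$, so $n=O(\ell)$. Thus $\GKdim A<2+\epsilon$ for large $\ell$.

Let $\bA=A'$ be given by Lemma~\ref{Ltwo}. Claims (i), (ii) and (iv) follow from that lemma, Lemmas~\ref{LAnil} and~\ref{Lembed}, and~\eqref{lower}. By Lemma~\ref{Lembed} we have embeddings
$$M_2(\bA)\subset M_2(T_k(A))\hookrightarrow M_2(A)\hookrightarrow T_k(A)\hookrightarrow A\hookrightarrow\bA .$$
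Iterating them gives (iii).
\end{proof}

\section{Transducer for $\bB$}

The second transducer executes a program on a word. In each round the program checks the word, rebuilds some sparse alternating pieces in it, and appends one letter.

\subsection{Letters and registers}
A letter consists of a \emph{control state}, a \emph{digit} $0$ or $1$, a subset of the six \emph{marks} $H,S,U,X,Y,Z$, and a \emph{bit} $0$ or $1$. Everything except the bits forms the \emph{skeleton} of a word. The set of positions with a given mark is a \emph{register}. The control state records the current place in the program and a parity for each register.

For each control state and each operation allowed in it, the graph has a separate component. This component reads only letters with that control state and writes letters with the next one.

Let $v(i)$ be the $2$-adic valuation. In the intended situation the positions form an interval $I\subset\Z$, the digit at $i$ is $v(i)\bmod2$, and a register of \emph{value} $j$ is the set $I\cap2^j\Z$. In general, values are computed formally from the operations below, and their parities are kept in the control state.
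\begin{itemize}
\item A \emph{reset} marks all positions and gives the value $0$. A \emph{copy} replaces one register by another.
\item An \emph{increment} removes every second position of a register and adds $1$ to its value. The initial vertex decides which of the two alternate classes is removed. All removed positions must have digit equal to the parity of the old value.
\item The test $Y=R$ requires the two registers to coincide. The test $Y<R$ requires that no two consecutive positions of $Y$ both lie in $R$.
\end{itemize}
When a requirement fails, the result is zero. ``Repeat $R$ times'' means the following. Reset $Y$. Then either apply the test $Y=R$ and leave the loop, or apply the test $Y<R$, perform the body, increment $Y$, and return to this choice.

\subsection{Writing and erasing}
These two operations are used when $H\supset S\supset Z$. The positions of $H\setminus S$ are \emph{holes}. The positions of $Z$ cut the word into \emph{cells}, and those of $S$ cut the cells into \emph{slots}. A slot is \emph{empty} if all its holes have bit $0$. On a cell the operations act as follows.
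\begin{itemize}
\item \emph{Write.} Sum over the choices of an empty slot, with sign $-1$ raised to the number of empty slots before it in the cell. In every slot, shift the bits one hole to the right and drop the last one. Put $1$ in the first hole of the chosen slot and $0$ in the other first holes.
\item \emph{Erase.} Require that, for some $j\ge0$, the nonempty slots are the first $j$ slots, and that among the first holes exactly that of the $j$th slot has bit $1$ (none if $j=0$). In every slot, shift the bits one hole to the left and put $0$ in the last hole.
\end{itemize}
Finitely many vertices suffice for this. The transducer guesses whether the current slot is empty and verifies the guess at the end of the slot. It also carries one bit between holes, and remembers whether the distinguished slot has been met. After each position of $Z$ it is at one fixed vertex, so it treats the cells between positions of $Z$ independently.

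In the two extreme cells the result depends on the boundary vertices, but it involves only the bits of holes. If we start at the fixed vertex, the first cell is treated as complete. If we end at the vertex reached by reading empty slots and choosing none, an unfinished last cell with empty slots is left unchanged, up to sign.

\subsection{The program}
A \emph{round} starts with all registers reset. It consists of \emph{stages} $u=0,1,2,\dots$, each of the following form.
\begin{enumerate}
\renewcommand{\theenumi}{\arabic{enumi}}
\item Copy $Z$ to $X$. Repeat $X$ times: increment $Z$ seven times.
\item Copy $Z$ to $H$. Repeat $U$ times: increment $Z$.
\item Copy $Z$ to $S$. Repeat $U$ times: increment $Z$.
\item Repeat $U$ times: erase.
\item Require that all positions of $X\setminus Z$ have bit $0$.
\item Repeat $U$ times: write.
\item Increment $U$. Then either begin the next stage or \emph{finish} the round.
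\end{enumerate}
Finishing requires $|Z|\le1$ and resets all registers. It may also append one letter on the right, with all marks, bit $0$ and either digit. This letter is written by an edge with input $1$ that leads to a vertex without outgoing edges, one such vertex for each digit. All other edges have a letter as input.

The length and the skeleton of an output are determined by the skeleton of the input and the boundary vertices. Hence admissible polynomials are homogeneous, and all words of one of them have the same skeleton. From now on $A$ is the algebra of this transducer.

When all tests give the answers that the values prescribe, stage $u$ has $U=u$ and raises the value of $Z$ from $z_u$ to $z_{u+1}$, where
$$z_0=0,\qquad z_{u+1}=8z_u+2u;\qquad\text{thus } z_u\ge2\cdot8^{u-2}\ge u\ \text{ for }u\ge2.$$
The \emph{$u$-cells} are the intervals between consecutive multiples of $2^{z_{u+1}}$. The \emph{$u$-holes} are the integers $i$ with $8z_u\le v(i)<8z_u+u$. A $u$-cell has $2^u$ slots, each with $2^u-1$ holes.

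Let $D_u$ be the linear combination of bit patterns obtained by writing $u$ times in an empty $u$-cell. It is a signed sum over the sequences $(j_1,\dots,j_u)$ of distinct slots. In the corresponding term, slot $j_\alpha$ has a single bit $1$, in hole number $u-\alpha+1$. The sign is
$$(-1)^{\sum_\alpha(j_\alpha-1)}\,(-1)^{\#\{\beta<\alpha:\ j_\beta<j_\alpha\}},$$
so it is alternating in $j_1,\dots,j_u$. Only the term $(1,\dots,u)$ survives $u$ erasures. Therefore $u$ erasures turn $D_u$ into the empty cell, with coefficient~$1$.

\section{Growth and nillity of $\bB$}

\begin{Lemma}\label{LBinf}
There are admissible polynomials of every degree.
\end{Lemma}
\begin{proof}
Run the program in the intended situation on $I=[1,N]$, for $N=1,2,\dots$ in turn. Always take the branch that the values prescribe; its test is then passed. Treat the first cell as complete, and leave an unfinished last cell empty. Finish a round as soon as this is allowed, appending a letter with the digit $v(N+1)\bmod 2$.

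Between stages, up to sign, the holes of each complete $u$-cell carry either $D_u$ or zeros, and all other bits are $0$. Lines 4--6 preserve this description, so the polynomial never vanishes.
\end{proof}

Now let $P$ be any admissible polynomial of large degree $N$. Consider the last finished round in its history and the current round that follows it. The finished round ran on the first $N'$ positions, where $N'\in\{N-1,N\}$. Put $J=\lfloor\log_2N'\rfloor-2$, and define $r$ by $z_r\le J<z_{r+1}$. Then
\begin{equation}\label{rJ}
4^r=O(J^{2/3}),\qquad r\to\infty\ \text{ as } N\to\infty .
\end{equation}

\begin{Lemma}\label{Lhonest}
The positions can be numbered by consecutive integers so that the following holds in both rounds.
\begin{enumerate}
\item A register of value $j\le J$ consists of all positions divisible by $2^j$. A register of larger value is contained in $2^J\Z$.
\item In the stages $u\le r$ the loops are repeated the number of times that the values prescribe. The finished round completes stage $r$.
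\end{enumerate}
Also, each of the first $N'$ positions $i$ with $v(i)\le J$ has digit $v(i)\bmod2$.
\end{Lemma}
\begin{proof}
During the finished round, $Z$ changes only by losing every second position. So we can number the first $N'$ positions by an interval $I'$ such that $Z=I'\cap2^j\Z$ after $j$ increments, for all $j$. The interval $I'$ contains at least two multiples of $2^{J+1}$, and $|Z|\le1$ at the end. Hence the value of $Z$ exceeded $J+1$, and the increments verified the assertion on digits. Note also that $I'$ contains positions of every valuation up to $J$.

We prove (i) by induction on the operations; only increments need attention. If a register of value $j<J$ lost the wrong class, it would lose a position of $I'$ of valuation $j+1$. The digit of that position forbids this.

By (i), a register of value at most $J$ has at least two positions, and different such values give different sets. So a test on two such registers is passed only if it is true of their values. In the stages $u\le r$ the tests involve only $Y$, $X=z_u\le J$ and $U=u\le J$. This gives the first part of (ii). The second part holds because $Z$ exceeded $J\ge z_r$.
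\end{proof}

Put $J'=\max(z_r,J-2r)$. A $u$-cell is \emph{inner} if it lies in $I'$ together with its two endpoints. Call a position $i$ \emph{exceptional} if $i\notin I'$, or $v(i)\ge J'$, or $i$ is a $u$-hole with $u<r$ outside the inner $u$-cells. The number of exceptional positions is at most
\begin{equation}\label{exc}
1+(N/2^{J-2r}+1)+2\sum_{u<r}4^u=O(4^r).
\end{equation}
We regard a polynomial of degree $N$ as a tensor with one factor for each position.

\begin{Lemma}\label{Lform}
We have $P=P'\otimes P''$, where $P''$ occupies the exceptional positions and $P'$ is described as follows.
\begin{enumerate}
\item The skeleton at a position $i$ is determined by $v(i)$, the control state, and the values of the registers. Values greater than $J$ need not be distinguished.
\item For each $u<r$, the holes of every inner $u$-cell form a separate tensor factor, which is the same for all these cells. This factor is $D_u$, unless the current round is in stage $u$. In that case it is one of at most $2u+1$ tensors that depend only on $u$.
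\item All other bits are $0$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Claim (i) follows from Lemma~\ref{Lhonest}.

In stage $r$, the register $H$ receives the value $8z_r=z_{r+1}-2r\ge J'$. In later stages it receives values greater than $J$. So from stage $r$ on, writing and erasing involve only positions with $v(i)\ge J'$. The same is true of line~5 after stage $r$.

Let $i$ be a non-exceptional position, and choose $u\le r$ with $z_u\le v(i)<z_{u+1}$. In the finished round, line~5 of stage $u$ forces the bit at $i$ to be $0$. Afterwards this bit can change only if $u<r$ and $i$ is a $u$-hole, and no other stage examines it. This gives (iii).

Line~6 of that stage then produces $D_u$ independently in each inner $u$-cell. In the current round, stage $u$ erases these factors in $u$ steps and rebuilds them in $u$ steps, in the same way in all inner cells. This gives (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TB}]
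The exceptional set and $P'$ are determined by $N'$, the numbering modulo $2^J$, the control state, six values in $\{0,\dots,J+1\}$, and the choice in Lemma~\ref{Lform}(ii). This leaves at most $NJ^{O(1)}$ possibilities. By~\eqref{rJ} and~\eqref{exc},
$$\dim W_N\le NJ^{O(1)}|\Gamma|^{O(4^r)}\le N\exp\big(O((\ln N)^{2/3})\big).$$

Next fix $d$, and let $N$ be so large that $r>d^2+2$. One of the numbers $u=d^2+1$, $u=d^2+2$ is not the current stage. Take an inner $u$-cell for this $u$; one exists because $z_{u+1}\le J$. Its holes carry $D_u$.

The positions inside its slots have valuation less than $8z_u+u\le J'$. So the slots contain no holes of later stages. The holes of earlier stages in them belong to inner cells that lie within a single slot. In particular, the slots contain no exceptional positions. By Lemma~\ref{Lform}, all slots have the same contents apart from the bits of the $u$-holes.

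Let $y_\alpha\in F$ be the contents of a slot whose only nonzero $u$-hole has number $u-\alpha+1$. Group the terms of $D_u$ by their sets of nonempty slots, and expand everything outside these slots into words. This shows that $P$ is $u$-alternating. By Lemma~\ref{Lnil}, $A$ is stably nil.

By Lemma~\ref{LBinf}, $A$ is infinite-dimensional. Take $\bB=A'$ from Lemma~\ref{Ltwo}, and use~\eqref{lower}.
\end{proof}

\section{Lie algebras, Jordan algebras and groups}

\begin{proof}[Proof of Corollary~\ref{CLie}]
Let $x,y$ be the generators of $\bA$. Consider the elements
$$E_{12},\quad E_{23},\quad xE_{31},\quad yE_{31}$$
of the nil algebra $T_3(\bA)$. Let $L$ and $\mathcal J$ be the Lie and Jordan algebras that they generate. For $K=\mathbb F_p$, let $G$ be the group generated by their sums with $1$.

Nillity of $T_3(\bA)$ implies that every element of $L$ is ad-nilpotent, that $\mathcal J$ is nil, and that $G$ is a $p$-group. The growth functions of $L$ and $\mathcal J$ are at most $9(\gamma_\bA(N)+1)$.

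Let $i,j,l$ be distinct, and put $\xi=aE_{ij}$, $\eta=bE_{jl}$. Then
$$\xi\eta\pm\eta\xi=abE_{il},\qquad (1+\xi)(1+\eta)(1+\xi)^{-1}(1+\eta)^{-1}=1+abE_{il}.$$
So from $wE_{31}$ we obtain $wE_{32}$ and $wE_{21}$. From $aE_{32}$ and $wE_{21}$ we obtain $awE_{31}$. By induction on the length of words, $L$ and $\mathcal J$ contain $\bA E_{31}$, and $G$ contains $1+\bA E_{31}$.

By Theorem~\ref{TA}(iii), $\bA$ has an injective endomorphism that is not surjective. Applied entrywise, it sends the four generators into $L$, $\mathcal J$ or $G$, respectively, and its image misses part of $\bA E_{31}$ or $1+\bA E_{31}$. Hence it maps each of $L$, $\mathcal J$, $G$ isomorphically onto a proper subobject. Its powers give the required descending chains.
\end{proof}

\end{document}
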